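# A short proof of the (1+ε) single-source distance sensitivity oracle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilò, Gualà, Leucci and Proietti showed that the distances from a source in a weighted undirected graph, after any single edge failure, can be approximated within a factor $1+\varepsilon$ by an oracle of size $O(\frac n\varepsilon\log\frac1\varepsilon)$. We give a short proof that uses only Dijkstra's algorithm, depth-first numbering and binary search. It keeps all their bounds and lowers the query time from $O(\log n\cdot\frac1\varepsilon\log\frac1\varepsilon)$ to $O(\log\frac1\varepsilon)$. The main observation is that, for a fixed threshold $\theta$, the question "does this failure increase the distance to $t$ by more than $\theta$?" is an ancestor test in a forest.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph with $n$ vertices, $m$ edges, non-negative real edge weights and a source $s$. An *oracle of stretch $\alpha$* is a data structure that, given an edge $e$ and a vertex $t$, returns a number between $d_{G-e}(s,t)$ and $\alpha\, d_{G-e}(s,t)$. Size is measured in words. A word holds a real number or an $O(\log n)$-bit integer, and arithmetic operations and comparisons take constant time.

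**Theorem.** *Let $0<\varepsilon<1$ and $L=\log_2(2/\varepsilon)$. There is an oracle of stretch $1+\varepsilon$ with size $O(nL/\varepsilon)$ and query time $O(L)$. It can be built deterministically in $O(mn+n^2\log n)$ time and $O(m+nL/\varepsilon)$ space.*

We use $\log(2/\varepsilon)$ in place of $\log(1/\varepsilon)$ only so that the bounds make sense for $\varepsilon$ close to $1$.

### Previous results

Bilò, Gualà, Leucci and Proietti [3, Theorem 2] proved this statement with query time $O(\log n\cdot L/\varepsilon)$. They also obtained stretch $2$ with linear size and constant query time. Earlier, Baswana and Khanna [2] had obtained near-linear size and constant query time, with stretch $3$ in weighted graphs and stretch $1+\varepsilon$ in unweighted graphs.

Two later oracles of stretch $1+\varepsilon$ also handle directed graphs and vertex failures, for weights in $[1,W]$:

- The oracle of Baswana, Choudhary, Hussain and Roditty [1] has size $O(n\log_{1+\varepsilon}(nW))$ and query time $O(\log\log_{1+\varepsilon}(nW))$.
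- The oracle of Harada, Kitamura, Izumi and Masuzawa [5] has size $O(\varepsilon^{-1}n\log^3 n\,\log(nW))$ and nearly linear construction time.

Neither implies the theorem of [3], because their sizes are superlinear in $n$ and depend on the weights. To my knowledge, the proof in [3] is the only previous one.

### What is new

**A simpler proof.** The proof in [3] selects replacement paths by a greedy process whose state carries over from one failure to the next. It shows that the selected paths avoid certain tree paths, stay valid for later failures, and shrink geometrically. It then sorts them into buckets, which requires a second approximation argument. Queries search the buckets using external data structures for bottleneck queries and level ancestors.

The proof below selects no paths and uses neither data structure. Lemma 1 gives two elementary inequalities. Lemma 2 uses the first to store distance increases rounded up to a grid. The second shows that each vertex needs only $O(L)$ grids. The only result we cite is that Dijkstra's algorithm runs in $O(m+n\log n)$ time and linear space [4].

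**Query time independent of $n$.** For every fixed $\varepsilon$ we get stretch $1+\varepsilon$, linear size and constant query time. This is the ideal trade-off asked for in [3, Section 1.1]. I know of no earlier oracle that attains it for weighted graphs.

**Borrowed ideas.** Inequality (2) below and the estimate in step 3 of the query come from [3]. Keeping one structure per threshold and searching over the thresholds is in the spirit of [1]. Our forests are modelled on dominator trees (see [6]), which decide reachability after one failure by an ancestor test.

## 2. Two inequalities

We may assume that $G$ is connected, since the answer for a vertex unreachable from $s$ is always $\infty$. Bridges, zero weights and ties between shortest paths are allowed.

Fix a shortest-path tree $T$ rooted at $s$, and let $d(t)=d_G(s,t)$. Write $u\preceq t$ if $u$ lies on the tree path from $s$ to $t$, and $u\prec t$ if also $u\ne t$. The *depth* of $t$ is the number of edges of that path.

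In any rooted forest, $u$ is an ancestor of $t$ exactly when the interval between the entry and exit times of $u$ in a depth-first search contains that of $t$. So two *DFS numbers* per vertex give a constant-time ancestor test.

For $u\ne s$, let $e_u$ be the edge joining $u$ to its parent in $T$. For $u\preceq t$ define
$$
D(u,t)=d_{G-e_u}(s,t),\qquad x(u,t)=D(u,t)-d(t),\qquad r(u)=x(u,u).
$$
Thus $x(u,t)\in[0,\infty]$ is the increase in the distance to $t$ when $e_u$ fails.

**Lemma 1.** *If $s\ne u\preceq v\preceq t$, then*
$$
\min\{x(u,v),\,x(v,t)\}\ \le\ x(u,t)\ \le\ x(u,v), \tag{1}
$$
$$
x(u,t)\ \le\ r(u)\ \le\ x(u,t)+2d(t). \tag{2}
$$

*Proof.* The tree path from $v$ to $t$ is a shortest path in $G$, has length $d(t)-d(v)$, and avoids $e_u$. Walking down it gives $D(u,t)\le D(u,v)+d(t)-d(v)$. This is the right half of (1) and, for $v=u$, the left half of (2).

Walking up the tree from $t$ to $u$ gives $r(u)\le D(u,u)\le D(u,t)+d(t)$. This is the right half of (2).

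For the left half of (1), we may assume $D(u,t)<\infty$. Take a shortest $s$–$t$ path in $G-e_u$. If it avoids $e_v$, then $x(u,t)\ge x(v,t)$. Otherwise it visits $v$, so $D(u,t)\ge D(u,v)+d(t)-d(v)$, that is, $x(u,t)\ge x(u,v)$. ∎

## 3. Storing rounded increases

**Lemma 2.** *Let $A\subseteq U\subseteq V$ with $s\notin A$. Let $\delta>0$, let $K\ge2$ be an integer, and suppose $r(u)\le K\delta$ for all $u\in A$. Then each vertex of $U$ can be given a record of $O(K)$ words with the following property. For all $u\in A$ and $t\in U$ with $u\prec t$, the number $\lceil x(u,t)/\delta\rceil$ can be computed from the records of $u$ and $t$ in $O(\log K)$ time.*

*The records can be built in $O(|A|(m+n\log n)+K|U|)$ time and $O(m+K|U|)$ space.*

*Proof.* For $i=0,\dots,K-1$, define a forest $F_i$ on $U$ as follows. The parent of $t$ is the deepest $v\in A$ such that $v\prec t$ and $x(v,t)>i\delta$. If there is no such $v$, then $t$ is a root.

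We claim that for $u\in A$ and $t\in U$ with $u\prec t$,
$$
x(u,t)>i\delta\quad\Longleftrightarrow\quad u\text{ is an ancestor of }t\text{ in }F_i. \tag{3}
$$
Use induction on the depth of $t$ in $T$, and let $v$ be the parent of $t$ in $F_i$.

- If $v$ does not exist, or $v\prec u$, both sides of (3) are false.
- If $v=u$, both sides are true.
- Otherwise $u\prec v\prec t$. Since $x(v,t)>i\delta$, inequality (1) shows that $x(u,t)>i\delta$ if and only if $x(u,v)>i\delta$. By induction, this holds if and only if $u$ is an ancestor of $v$ in $F_i$, or equivalently of $t$.

This proves (3).

The record of a vertex is the array of its DFS numbers in $F_0,\dots,F_{K-1}$. By (3), the two records decide in constant time whether $x(u,t)>i\delta$. By (2) we have $0\le x(u,t)\le K\delta$, so binary search on $i$ finds $\lceil x(u,t)/\delta\rceil$.

We build all the forests together, keeping a counter $c(t)$, initially $0$, for each $t\in U$. Go through the vertices $u\in A$, deepest first. For each $u$, run Dijkstra's algorithm from $s$ in $G-e_u$. Then, for every $t\in U$ with $u\prec t$:

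> while $x(u,t)>c(t)\,\delta$, make $u$ the parent of $t$ in $F_{c(t)}$ and increase $c(t)$ by one.

At every moment, $t$ has a parent in exactly the forests $F_i$ with $i<c(t)$. So its parent in $F_i$ is the first processed, hence deepest, $u\prec t$ with $x(u,t)>i\delta$, as required.

No counter exceeds $K$, so the parent assignments and the final depth-first searches take $O(K|U|)$ time. The remaining work is $O(m+n\log n)$ per vertex of $A$. All runs of Dijkstra's algorithm reuse the same space. ∎

## 4. Proof of the theorem

If $L/\varepsilon\ge n$, store $T$ with its DFS numbers, the distances $d(t)$, and the whole table $D(u,t)$. This takes $n$ runs of Dijkstra's algorithm and gives an exact oracle of size $O(n^2)$ with constant query time, which meets all the bounds. So assume $L/\varepsilon<n$, and let $K=\lceil4/\varepsilon\rceil$.

**The oracle.** Partition the vertices $u\neq s$ with $0<r(u)<\infty$ into groups $A_1,A_2,\dots$ as follows. Let $R_j$ be the largest value $r(u)$ among those not yet grouped, and put
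$$
A_j=\{u: R_j/2<r(u)\le R_j\}.
$$
Then $R_{j+1}\le R_j/2$. Define
$$
\delta_j=R_j/K,\qquad B_j=\{t:\ \delta_j/2<d(t)<R_j/\varepsilon\}.
$$
For each $j$, apply Lemma 2 with $A=A_j$, $U=A_j\cup B_j$ and $\delta=\delta_j$. Store the resulting records, the tree $T$ with its DFS numbers, all the values $d(t)$, $r(u)$ and $R_j$, and the group index of each vertex.

**The query $(e,t)$.**

1. If $e$ is not on the tree path from $s$ to $t$, return $d(t)$. Otherwise $e=e_u$ for some $u\preceq t$.
2. If $u$ lies in a group $A_j$ and $t\in B_j\setminus\{u\}$, return $d(t)+\delta_j\lceil x(u,t)/\delta_j\rceil$.
3. Otherwise return $d(t)+r(u)$.

**Stretch.** Step 1 is exact. Step 3 is exact if $t=u$, and by (2) also if $r(u)\in\{0,\infty\}$. So let $u\in A_j$ and $u\prec t$, and write $D=D(u,t)$. By (2),
$$
R_j/2<r(u)\le D+d(t)\le 2D,\qquad\text{so}\qquad \delta_j\le\varepsilon R_j/4\le\varepsilon D .
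$$

If $t\in B_j$, the answer lies between $D$ and $D+\delta_j\le(1+\varepsilon)D$.

If $t\notin B_j$, the answer exceeds $D$ by $r(u)-x(u,t)$. This error is at most $R_j$, and by (2) it lies between $0$ and $2d(t)$. Since $t\notin B_j$, either
$$
2d(t)\le\delta_j\le\varepsilon D\qquad\text{or}\qquad R_j\le\varepsilon\, d(t)\le\varepsilon D .
$$
In both cases the error is at most $\varepsilon D$.

**Size.** We have $t\in B_j$ exactly when $\varepsilon\, d(t)<R_j<2K\,d(t)$. Since $R_{j+1}\le R_j/2$, these indices $j$ are consecutive, and there are at most $1+\log_2(2K/\varepsilon)=O(L)$ of them. Each vertex also lies in at most one $A_j$. So each vertex has $O(L)$ records of $O(K)$ words, and the total size is $O(nL/\varepsilon)$.

**Query time.** Each vertex $t$ keeps its records for the indices $j$ with $t\in B_j$ in an array, together with the first such index. It keeps the record for its own group separately. The two records needed in step 2 are therefore found in constant time, and Lemma 2 takes $O(\log K)=O(L)$ time. All other tests take constant time.

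**Construction.** The tree $T$ and all the values $r(u)$ take $n$ runs of Dijkstra's algorithm. The sets $A_j$ and $B_j$ take $O(n)$ time for each of the fewer than $n$ groups. Since $\sum_j|A_j|\le n$ and $\sum_j|A_j\cup B_j|=O(nL)$, the applications of Lemma 2 take total time
$$
O\big(n(m+n\log n)+nL/\varepsilon\big)=O(mn+n^2\log n),
$$
where we used $L/\varepsilon<n$. The space used is $O(m+nL/\varepsilon)$. ∎
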